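\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\Lip{\mathscr{L}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\Defn[1]{\textbf{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\Ldes}{Ldes}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{openproblem}[thm]{Open problem}

\title{Unimodality for Lipschitz polytopes of large posets}
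\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{posets, Lipschitz polytopes, $h^*$-vectors, permutation statistics, unimodality}

\begin{document}

\begin{abstract}
Sanyal and Stump expressed the $h^*$-vector of the Lipschitz polytope of a poset by a permutation statistic and proved that it is unimodal in the ranked case. We prove unimodality for all but finitely many posets, ranked or not. The main step is to show that all limit laws of the statistic are log-concave. We also confirm their conjecture that the statistic is equidistributed with inverse descents.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a poset on $n$ elements, and let $\check P$ be $P$ with a new minimum $\hat 0$. The \Defn{Lipschitz polytope} of Sanyal and Stump~\cite{SS} is
\[
 \Lip(P)\ =\ \{x\in\R^{\check P} : x_{\hat0}=0,\ \ 0\le x_b-x_a\le1\text{ for all covers }a\lessdot b\}.
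\]
Write $E(m)$ for the number of lattice points in $m\Lip(P)$, put $N=n+1$, and let
\[
 h(z)\ =\ \sum_k h_kz^k\ =\ (1-z)^N\sum_{m\ge0}E(m)z^m
\]
be the \Defn{$h^*$-polynomial}. It is shown in~\cite{SS} that $h(z)$ enumerates the set $\DC(P)$ of descent-compatible permutations by a statistic $\Ldes$. If $\check P$ is ranked, then $\Lip(P)$ is Gorenstein, and Sanyal and Stump conclude from a theorem of Bruns--R\"omer~\cite{BR} that $(h_k)$ is symmetric and unimodal. Symmetry is lost for general posets. The purpose of this paper is to show that unimodality is not: \emph{there is an absolute constant $n_0$ such that $(h_k)$ is unimodal for every poset with at least $n_0$ elements} (Theorem~\ref{thm:main}).

For arbitrary $P$, the sequence is known to decrease from $k=\lfloor N/2\rfloor$ on~\cite{Ath}. Its maximum, however, may lie near $N/4$. Ferroni~\cite{Fer} showed that even a regular, unimodular and flag triangulation does not force unimodality. The closest result outside the ranked case is the recent theorem of Adiprasito--Zhang~\cite{AZ} that hypersimplices have unimodal $h^*$-vectors. This is the case in which the Hasse diagram of $\check P$ is a single cycle. As they do, we treat the tails and the neighborhood of the maximum separately, but we have no explicit formula to start from. Our proof uses compactness and gives no value for $n_0$. Thus finitely many posets remain undecided, and we do not recover the small cases of~\cite{AZ}.

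In Section~\ref{sec:words}, we encode descent-compatible permutations by periodic words and prove the conjecture from~\cite{SS} on inverse descents. From then on we regard $h_k/h(1)$ as a probability distribution, as in~\cite{BHM}. Section~\ref{sec:moments} bounds its variance and its exponential moments. In Section~\ref{sec:limit}, we show that each of its limit laws is the convolution of a log-concave law with a Gaussian. Section~\ref{sec:uni} turns these results into inequalities between consecutive coefficients.

\section{Periodic words}\label{sec:words}

An \Defn{affine poset} of order $N$, in the sense of Galashin~\cite{Gal}, is a partial order $\prec$ on $\Z$ that is invariant under adding $N$, such that $a\prec a+N$ and any $a,b$ satisfy $a\prec b+tN$ for large $t$. We always assume that $a\prec b$ implies $a<b$. A map $x:\Z\to\R$ has \Defn{period} $L$ if $x_{a+N}=x_a+L$.

A \Defn{word} is a linear extension $\dots w_0w_1w_2\dots$ with $w_{i+N}=w_i+N$, taken up to a shift of the indices. Letters, covers and subwords are always counted per period. The \Defn{gap} $(w_i,w_{i+1})$ is a \Defn{bump} if $w_i\prec w_{i+1}$ and is \Defn{free} otherwise. Swapping the two letters of a free gap, in every period, gives a word $ws_i$, and these swaps connect all words. A gap is a \Defn{descent} if $w_i>w_{i+1}$, and $X(w)$ is the number of descents.

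Label $\check P$ naturally by $0,\dots,n$, and let $\widetilde P$ be the affine poset generated by $a\prec b\prec a+N$ for the covers $a\lessdot b$ of $\check P$. Then $L\cdot\Lip(P)$ is the set of isotone maps of period $L$ modulo constants. Sorting the values of a generic map identifies the alcoves of $\Lip(P)$ with the words of $\widetilde P$. In the notation of~\cite[Sec.~3]{SS}, the word of $\tau\in\DC(P)$ is
\[
 w_i=\tau^{-1}(i)-N\des_{P,\tau}(\tau^{-1}(i))\qquad(0\le i\le n),
\]
and $X(w)=\Ldes_P(\tau)$. Hence $h(z)=\sum_wz^{X(w)}$. By reciprocity, the numbers $E^\circ(m)$ of interior lattice points satisfy $\sum_mE^\circ(m)z^m=z^Nh(1/z)/(1-z)^N$.

\begin{example}
Let $\check P$ consist of two chains with $k\ge2$ and $N-k\ge2$ covers, glued at both ends. Use the coordinates $1-(x_b-x_a)$ along the first chain and $x_b-x_a$ along the second. Then $\Lip(P)$ becomes the hypersimplex $\{y\in[0,1]^N:\sum y_i=k\}$. The poset is ranked only for $N=2k$.
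\end{example}

Our main result is the following.

\begin{thm}\label{thm:main}
There is a constant $n_0$ such that, for every poset $P$ with at least $n_0$ elements, the polynomial $h^*(\Lip(P),z)=\sum_{\tau\in\DC(P)}z^{\Ldes_P(\tau)}$ is unimodal.
\end{thm}

The theorem applies to inverse descents as well, by the following identity conjectured in~\cite[Sec.~3]{SS}. See~\cite{AJR} for a similar formula for consecutive coordinate polytopes.

\begin{prop}
For every naturally labeled poset, $h(z)=\sum_{\tau\in\DC(P)}z^{\ides(\tau)}$.
\end{prop}
\begin{proof}
Let $x:\Z\to\Z$ have period $m\ge1$ and $x_0=0$. Sort $\Z$ by the values of $x$, breaking ties by residues in $\{0,\dots,n\}$. The result is a word of $\widetilde P$ exactly when $0\le x_b-x_a<m$ for all covers of $\check P$, and there are $E(m-1)$ such $x$. For a given word, the increments of $x$ along the $N$ gaps are arbitrary nonnegative integers with sum $m$ that are positive where the residue drops. The residues $0,\tau^{-1}(1),\dots,\tau^{-1}(n),0$ drop $\ides(\tau)+1$ times. Hence $\sum_mE(m-1)z^m=\sum_\tau z^{\ides(\tau)+1}/(1-z)^N$.
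\end{proof}

Modulo $N$, the covers of $\widetilde P$ form a directed graph on $\check P$. A cycle in it has \Defn{winding number} $t$ if it lifts to a chain from $a$ to $a+tN$. The next lemma is the property of Lipschitz polytopes on which the proof rests.

\begin{lem}\label{lem:cycle}
Every simple cycle of length at least $3$ has winding number at least $2$. For $N\ge4$, there is a map $\rho$ of period $N/2$ with $\rho_b\ge\rho_a+1$ whenever $a\prec b$.
\end{lem}
\begin{proof}
The winding number counts the downward steps in the Hasse diagram of $\check P$. If a cycle of length at least $3$ had only one, that step would not be a cover. So every cycle of winding number $t$ has length at most $tN/2$. This is the solvability criterion for the difference constraints on $\rho$.
\end{proof}

A \Defn{stretch} is a subword of consecutive letters. To \Defn{rearrange} it is to keep its first and last letter and to list the inner letters by any linear extension. A swap changes the number of descents by at most one, and sorting the inner letters leaves at most two descents. Therefore
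\begin{equation}\label{eq:interval}
 \text{the descent numbers of the rearrangements form an interval with minimum at most }2.
\end{equation}
The stretch is \Defn{rigid} if this interval is a point and \Defn{flexible} otherwise.

Normalize $w_0=0$ and cut $w_0\dots w_N$ at fixed positions into $\lceil N/r\rceil$ stretches with at most $r$ gaps each, consecutive ones sharing an end letter. Rearranging these stretches independently partitions the words into \Defn{$r$-classes}. By~\eqref{eq:interval}, the class of $w$ has at least
\begin{equation}\label{eq:flex}
 \bigl(X(w)-2\lceil N/r\rceil\bigr)/r
\end{equation}
flexible stretches.

We will use four results from analysis.
\begin{itemize}
\item[(PL)] If $f,g,g'\ge0$ on $\R^d$ satisfy $f(\frac{x+y}2)^2\ge g(x)g'(y)$, then $(\int f)^2\ge\int g\int g'$. In particular, marginals of log-concave functions are log-concave (Pr\'ekopa--Leindler; see~\cite{BL}).
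\item[(KL)] If $f,g,g'\ge0$ on $\Z^d$ satisfy $f(\lfloor\frac{x+y}2\rfloor)f(\lceil\frac{x+y}2\rceil)\ge g(x)g'(y)$, then $(\sum f)^2\ge\sum g\sum g'$. This follows by applying the four-function inequality of Klartag--Lehec~\cite[Thm.~1.4]{KL} to one coordinate at a time.
\item[(BL)] If a probability density is $e^{-|x|^2/2\sigma^2}$ times a log-concave function, then $\Var F\le\sigma^2\,\EE|\nabla F|^2$ for Lipschitz $F$~\cite{BL}.
\item[(N)] On a bounded convex domain, for $f\in L^2$ of mean zero, the Neumann problem $-\Delta u=f$ has a solution $u\in H^2$ with $\int\sum_{a,b}(\partial_a\partial_bu)^2\le\int f^2$~\cite[Ch.~3]{Gri}.
\end{itemize}
Rounding all coordinates down, or all up, preserves integral bounds on differences. So (KL) shows that the sequences $E(m)$ and $E^\circ(m)$ are log-concave.

Throughout, $c$ and $C$ denote positive constants that do not depend on the poset. They may depend on parameters that have been fixed.

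\section{Moments}\label{sec:moments}

Let $w$ be a uniformly random word, with a uniformly random origin for its indices, and put $\mu=\EE X$. The first two lemmas hold for every affine poset of order $N\ge6$. A \Defn{triple} consists of three consecutive letters. It induces an antichain, the poset $\mathbf2+\mathbf1$, a \Defn{fork} (exactly two relations), or a chain. These have $6$, $3$, $2$ and $1$ linear extensions.

The first proof is a discrete form of Bochner's method.

\begin{lem}\label{lem:bochner}
Give the covers periodic nonnegative weights. Let $\omega_i$ be the weight of the $i$-th gap if it is a bump, and $\omega_i=0$ otherwise. Then $\Var\sum_i\omega_i\le2\,\EE\sum_i\omega_i^2$.
\end{lem}
\begin{proof}
For a function $\phi$ on words, put $y_i=\phi(ws_i)-\phi(w)$ at free gaps and $y_i=\omega_i$ at bumps. Since the graph of swaps is connected, we can choose $\phi$ so that $\sum y_i$ is the constant $\EE\sum\omega_i$. Then
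\[
 \Var\sum\omega_i=\EE\Bigl(\sum\omega_i\Bigr)^2-\EE\Bigl(\sum y_i\Bigr)^2 .
\]
For nonadjacent gaps, $\EE y_iy_j\ge\EE\omega_i\omega_j$. Indeed, if exactly one of them is free, its swap reverses the sign of $y_iy_j$. If both are free, the sum of $y_iy_j$ over the four words is $(\phi(w)-\phi(ws_i)-\phi(ws_j)+\phi(ws_is_j))^2$.

The remaining terms are $\sum_iq_i(y)$, where $q_i(y)=\frac12y_i^2+2y_iy_{i+1}+\frac12y_{i+1}^2$. We sum $q_i(\omega)-q_i(y)$ over the orders of the $i$-th triple.
\begin{itemize}
\item For an antichain, let $u_1,\dots,u_6$ be the increments of $\phi$ around the hexagon of orders. We get $\sum_l(2u_lu_{l+1}-u_l^2)$, which is at most $0$ because $\sum u_l=0$ and the second eigenvalue of the hexagon is $1$.
\item For $\mathbf2+\mathbf1$ with weight $\alpha$, let $u,u'$ be the values of $y$ in the order with two free gaps. We get $\alpha^2-(\alpha-u-u')^2\le\alpha^2$.
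\item For a fork with weights $\alpha,\alpha'$, we get $-u^2-2u(\alpha-\alpha')\le\alpha^2+\alpha'^2$ for some $u$.
\item For a chain, we get $0$.
\end{itemize}
Each of these is at most the sum of $\omega_i^2+\omega_{i+1}^2$ over the same orders.
\end{proof}

\begin{lem}\label{lem:var}
We have $\frac14(\mu-\frac N4-1)\le\Var X\le N$.
\end{lem}
\begin{proof}
Let $B$ and $I=N-B$ count the bumps and the free gaps, so that $\mu=\EE I/2$. Let $t_0,t_1,t_2$ be the expected numbers of triples that are, respectively, antichains, copies of $\mathbf2+\mathbf1$ with both gaps free, and forks. Then $\EE I=t_0+2t_1+t_2/2$. Two free gaps are both descents with probability $\frac14$ if they are not adjacent, $\frac16$ if they form an antichain triple, and $0$ otherwise. Hence $4\EE X(X-1)=\EE I(I-1)-\frac23t_0-2t_1$, that is,
\[
 4\Var X=\Var B+t_0/3+t_2/2 .
\]
The upper bound now follows from Lemma~\ref{lem:bochner}.

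Let $\Delta_i=B(ws_i)-B(w)$ at free gaps and $\Delta_i=0$ at bumps. Swaps at mutual distance at least $3$ change $B$ additively, so $\Var B\ge\frac1{12}\sum_i\EE\Delta_i^2-1$. Credit each free gap with $\Delta_i^2/12$, with $\frac16$ for each antichain triple containing it, and with $\frac12$ for each fork containing it. The expected total credit is at most $4\Var X+1$.

A swap changes the status of a neighboring gap exactly when their triple is $\mathbf2+\mathbf1$. So a free gap has credit at least $\frac14$, unless both of its triples are $\mathbf2+\mathbf1$ and $\Delta_i=0$. In that case the four letters around it form a $3$-chain and an isolated element. Among the four orders of such a set, the middle gap is twice free and twice a bump. The expected number of exceptions is thus at most $\EE B$, and $4\Var X+1\ge\frac14(\EE I-\EE B)=\mu-N/4$.
\end{proof}

Let $Q$ be a naturally labeled poset with $q$ elements and $e(Q)$ linear extensions, and let $\mu(Q)$ and $\var(Q)$ be the mean and variance of their descent numbers. Apply Lemma~\ref{lem:var}, and~\eqref{eq:flex} with $r=20$, to the ordinal sum of $\Z$ copies of $\check Q$. This gives
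\begin{equation}\label{eq:varQ}
 \max\bigl\{\tfrac14(\mu(Q)-\tfrac q4),\ c\,(\mu(Q)-\tfrac q{10})\bigr\}-C\ \le\ \var(Q)\ \le\ q+1 .
\end{equation}

We return to $\widetilde P$ and put $\Lambda(s)=\log\EE e^{sX}$.

\begin{prop}\label{prop:laplace}
For $|s|,|t|\le c$, we have
$\Lambda(s+t)+\Lambda(s-t)-2\Lambda(s)\le CN(t^2+|s|^3)$.
\end{prop}
\begin{proof}
For small $\eps>0$ and $|d|\le\frac12$, we compare
\[
 S(d)=\sum_w(1+d\eps)^{X(w)}(1-d\eps)^{N-X(w)}
\]
with a log-concave integral by means of a cluster expansion.

\emph{The integral.} Let $|\alpha|,|\alpha'|\le2$. For a map $x$ with $x_0=0$ and any period $L>0$, put $y_e=(x_b-x_a)/\eps$ for each cover $e=(a,b)$ of $\widetilde P$. Impose the linear constraints
\begin{itemize}
\item $y_e>d-1$ for every cover;
\item $y_e+y_f\ge\alpha$ for two covers with a common top or a common bottom;
\item $y_e+y_f\ge\alpha'$ for two consecutive covers;
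\item $y_e+y_f+y_g\ge6$ for three covers forming a connected graph.
\end{itemize}
The covers with $y_e<2$ then form components with at most two edges. Let $U$ be uniform on $[d-1,d+1]$, and let $\psi$ be the product over these components of $\PP(U\le\min_ey_e)$. As $U\le\frac32$, the grouping at a given point also computes $\psi$ nearby. So $\psi$ is locally, hence globally, log-concave on the convex set of admissible $(x,L,d,\alpha,\alpha')$. By (PL), the function $\mathcal I(d,\alpha,\alpha')=\int e^{-L}\psi\,dx\,dL$ is log-concave.

\emph{Blocks.} Consider the periodic ordered partitions of $\widetilde P$ into finite blocks that are compatible with $\prec$. For a weight $\phi$ on blocks, let $\mathcal Z(\phi)$ be the sum of $\prod_B\phi(B)$ over these partitions. Put $\lambda=20$ and $\zeta=e^{-\lambda\eps}$. Expanding each factor of $S(d)$ as $\zeta+(1-\zeta\pm d\eps)$ and cutting the word where $\zeta$ is chosen leads to the weight
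\[
 \phi_0(B)=\zeta\sum(1-\zeta+d\eps)^{\des}(1-\zeta-d\eps)^{\asc},
\]
summed over the linear extensions of $B$.

In $\mathcal I$, cut the sorted values of $x$ at all spacings larger than $\lambda\eps$. The constraints give $x_b-x_a\ge-3\eps$ for all $a\prec b$, so the partition is compatible with $\prec$. Constraints involving a cover between two blocks hold automatically. Integrating out the large spacings leads to the weight $\phi_1(B)=\zeta\int e^{-\diam x(B)}\psi$, where the integral is over the admissible maps on $B$, modulo constants, with all spacings at most $\lambda\eps$.

Adding $3\eps$ times the position in a fixed linear extension makes such a map isotone, of diameter at most $23\eps|B|$. Therefore
\begin{equation}\label{eq:block}
 0\le\phi_0(B),\ \phi_1(B)\le e(B)(C\eps)^{|B|-1}.
\end{equation}
In the same way, the terms of $S$ and $\mathcal I$ with no cut at all are at most $h(1)(C\eps)^N$, whereas $\mathcal Z(\phi_i)\ge h(1)\zeta^N$. Thus $\log S$ and $\log\mathcal I$ equal $\log\mathcal Z(\phi_0)$ and $\log\mathcal Z(\phi_1)$ up to $O(\eps^3)$.

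\emph{Small blocks.} Put $\delta=\phi_1-\phi_0$ and $g=\frac12\EE\,U|U|$. Then $\delta=0$ on singletons and on $2$-antichains, and $\delta=g\eps^2+O(\eps^3)$ on $2$-chains. Let $\pi(\alpha)=\frac12\EE(\alpha-2U)_+^2$. For three elements, computing plane areas for fixed $U$ gives, up to $O(\eps)$,
\[
\begin{array}{l|l|l}
 B&\phi_1(B)/\eps^2&\phi_0(B)/\eps^2\\\hline
 \text{antichain}&6\lambda^2&6\lambda^2-2d^2\\
 \mathbf2+\mathbf1&3\lambda^2-2\lambda d-g&3\lambda^2-2\lambda d-d^2\\
 \text{fork}&2\lambda^2-2\lambda d+\EE U_-^2-\pi(\alpha)&2\lambda^2-2\lambda d\\
 \text{chain}&\EE(\lambda-U)^2+\EE U_-^2-\pi(\alpha')&(\lambda-d)^2 .
\end{array}
\]
Here $\EE U_-^2=\frac12(d^2+\frac13)-g$. The smooth functions
\[
 \alpha(d)=2d-2+\sqrt[3]{4(1-d^2)},\qquad\alpha'(d)=2d-2+\sqrt[3]{4(3+d^2)}
\]
give $\pi(\alpha)=(1-d^2)/6$ and $\pi(\alpha')=(3+d^2)/6$. With these values, $\delta(B)/\eps^2$ is $e(B)d^2/3$ for the antichain and $e(B)d^2/3-g$ in the other three cases, up to $O(\eps)$.

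\emph{Interpolation.} Let $\phi_u=\phi_0+u\delta$, and let $\EE_u$ refer to the random partition weighted by $\phi_u$. A block $B$ can be split into singletons in $e(B)$ ways, so
\[
 \frac{d}{du}\log\mathcal Z(\phi_u)=\EE_u\sum_B\frac{\delta(B)}{e(B)\zeta^{|B|}},
\]
where $B$ runs over the strings of $2,\dots,N$ consecutive singleton blocks. There are at most $N$ strings of each length. By~\eqref{eq:block}, those of length at least $4$ contribute $O(\eps^3N)$. The same splitting shows that, on average, only $O(\eps N)$ letters lie in blocks that are not singletons.

A string of length $3$ is uniformly ordered, and unless it is an antichain it contains $2/e(B)$ bumps on average. Hence the terms with $g$ from lengths $2$ and $3$ cancel up to $O(\eps^3N)$. Allowing for general $\alpha,\alpha'$, we obtain
\[
 \log\mathcal I(d,\alpha,\alpha')=\log S(d)+\tfrac13\eps^2d^2N+O\bigl(\eps^2N(\eps+|\alpha-\alpha(d)|+|\alpha'-\alpha'(d)|)\bigr).
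\]
Apply concavity of $\log\mathcal I$ to the two points of the curve $(d,\alpha(d),\alpha'(d))$ with parameters $d\pm d'$. Their midpoint is within $O(d'^2)$ of the point with parameter $d$, so
\[
 \log S(d+d')+\log S(d-d')-2\log S(d)\le C\eps^2N(d'^2+\eps).
\]
Finally, take $\eps=|s|+|t|$ and use $S(d)=h(1)e^{\Lambda(s)}(1-d\eps)^N$ for $d\eps=\tanh(s/2)$. Since $|\Lambda'|\le N$, this smooth change of variable costs $O(Nt^2)$.
\end{proof}

Taking $s=0$, and using $0\le X\le N$ for $|t|>c$, we get
\begin{equation}\label{eq:subg}
 \Lambda(t)\le\mu t+CNt^2\qquad\text{for all }t\in\R .
\end{equation}

\section{Limit laws}\label{sec:limit}

From now on we consider a sequence of posets with $N\to\infty$ and pass to subsequences freely. Constants count as log-concave random variables.

\begin{thm}\label{thm:limit}
Along a subsequence, $(X-\mu)/\sqrt N$ converges in law to the sum of a log-concave random variable and an independent Gaussian of positive variance.
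\end{thm}

The proof needs two lemmas on random points of the polytope. Let $\nu$ be the uniform distribution on the isotone maps $x$ of period $N$, modulo adding multiples of $N$. The word of $x$ is uniform. It is independent of the set of values of $x$, which modulo $N$ consists of $N$ independent uniform points.

Let $M\ge1$ stay bounded as $N\to\infty$, with $R=N/M$ an integer. The \Defn{windows} of length $M$ are the posets $Q_j=x^{-1}[jM,(j+1)M)$ for $0\le j<R$. Their sizes $q_j$ are multinomial with mean $M$. Given the windows, the restrictions of $x$ to them are independent and uniform in scaled order polytopes. We write $Q,q$ for $Q_0,q_0$.

\begin{lem}\label{lem:density}
We have $\mu\ge N/4-1$ and $\displaystyle\lim_{M\to\infty}\limsup_{N\to\infty}\tfrac1M\,\EE\bigl(\tfrac q4-\mu(Q)\bigr)_+=0$.
\end{lem}
\begin{proof}
Let $p_e$ be the probability that the cover $e=(a,b)$ is a bump. Bumps correspond to the facets of alcoves in the boundary of $\Lip(P)$. Summing the volumes of the pyramids over these facets with apex $x$ gives
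\begin{equation}\label{eq:euler}
 \sum_ep_e(x_b-x_a)=N\qquad\text{for all isotone $x$ of period }N .
\end{equation}
So $(p_e)$ is a circulation. It is a combination of simple cycles with weights $\lambda_i\ge0$ and winding numbers $t_i$, where $\sum\lambda_it_i=1$. Let $B_a$ indicate that the gap after the letter $a$ is a bump, and put $p_a=\EE B_a$. By Lemma~\ref{lem:cycle}, the cycles of length at least $3$ contribute at most $\frac12$ to $p_a$. Hence $\sum_a(p_a-\frac12)_+\le2$, which gives the first claim.

A nonempty window has $\beta(Q)=q-1-2\mu(Q)$ bumps on average. Let $g_a=1$ if the window of $a$ has $\beta>q/2$, and $g_a=0$ otherwise. Then
\[
 R\,\EE(\beta(Q)-q/2)_+\le2+\EE\sum_ag_a(B_a-p_a).
\]
By~\eqref{eq:euler} and translation invariance, $\EE\sum_ep_e|g_a-g_b|\le N/M$.

Consider the walk that leaves $a$ along $e$ with probability $p_e/p_a$. It preserves the measure $(p_a)$. Let $A$ be the average of the first $k$ powers of its transition matrix. Then $\EE\sum_ap_a|g_a-(Ag)_a|\le kN/M$. Let $r_a$ be the probability that the walk from $a$ repeats a vertex within $k$ steps. A fixed isotone $x$ increases by at least $N$ along any cycle, so~\eqref{eq:euler} gives $\sum p_ar_a\le k$. Moreover, $\sum_bA_{ab}^2\le\max_bA_{ab}\le1/k+r_a$.

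The letters with $p_a<\eta$ contribute at most $\eta N$ to our sum. For the others, replacing $g$ by $Ag$ costs at most $kN/(M\eta)$. By Lemma~\ref{lem:bochner} and Cauchy--Schwarz, what remains is at most
\[
 \sum_b\EE\Bigl|\sum_{a:\,p_a\ge\eta}A_{ab}(B_a-p_a)\Bigr|\le\sqrt{2N(N/k+k/\eta)} .
\]
Divide by $N$ and let $N$, $M$, $k$ and $1/\eta$ tend to infinity in this order.
\end{proof}

\begin{lem}\label{lem:conc}
Let $\kappa$ be a function of finite posets that is additive under disjoint unions, with $|\kappa(Q)|\le C|Q|^3$. For bounded $M$, we have $\frac1R\sum_j\kappa(Q_j)-\EE\kappa(Q)\to0$ in probability.
\end{lem}
\begin{proof}
Let $\bar\kappa(i)$ be the mean of $\kappa(\{w_{i+1},\dots,w_{i+q}\})$ for a Poisson variable $q$ of mean $M$. Given the word, the positions at which $k$ consecutive windows start form asymptotically a random walk with Poisson steps. By the renewal theorem, its numbers of visits to distant positions have means tending to $1/M$ and covariances tending to $0$. So the sum of $\kappa$ over these windows differs by $o(k)$ in $L^1$ from $\frac1M\sum\bar\kappa(i)$, summed over the positions covered, uniformly in the word. It follows that $\sum_j\kappa(Q_j)=\frac1M\sum_{i=1}^N\bar\kappa(i)+o(N)$ in $L^1$. The same holds for every translate of the windows. It therefore suffices to show that
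\[
 F(x)=\int_0^N\kappa\bigl(x^{-1}[s,s+M)\bigr)\,ds=\sum_T\hat\kappa(T)\,\bigl(M-\diam x(T)\bigr)_+
\]
has variance $O(N)$. Here $T$ runs over finite sets of letters and $\hat\kappa(T)=\sum_{S\subseteq T}(-1)^{|T\setminus S|}\kappa(S)$. By additivity, $\hat\kappa(T)=0$ unless $T$ is connected.

Apply (N) to $F-\EE F$ on $N\Lip(P)$, realized in $\one^\perp\subset\R^N$, and extend the solution $u$ constantly along $\one$. Then $\Var F=\EE\,\nabla F\cdot\nabla u$ and $\EE\sum_a|\nabla\partial_au|^2\le\Var F$. Let $Q'$ run over the double windows $Q_j\cup Q_{j+1}$, and put $q'=|Q'|$. Since only connected sets $T$ occur,
\[
 |\nabla F\cdot\nabla u|\le\sum_{Q'}C^{q'}\sum_{a\lessdot b\text{ in }Q'}|\partial_au-\partial_bu| .
\]

Fix $Q'$ and all coordinates outside it. On the order polytope of $Q'$, the function $\partial_au-\partial_bu$ vanishes on the facet $x_a=x_b$, by the Neumann condition. At least $4^{-q'}e(Q')$ linear extensions have $a$ and $b$ adjacent. Indeed, move the letters between them behind $b$ if they lie above $a$, and in front of $a$ otherwise; this map is at most $4^{q'}$-to-one. So the area of the facet is at least $C^{-q'}$ times the volume. The polytope is convex, and its diameter and inverse inradius are polynomial in $q'$. Hence so are its Poincar\'e and trace constants. The trace inequality bounds the mean of $\partial_au-\partial_bu$, the Poincar\'e inequality bounds its variance, and together
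\[
 \int(\partial_au-\partial_bu)^2\le C^{q'}\int\bigl(|\nabla\partial_au|^2+|\nabla\partial_bu|^2\bigr).
\]
As $\EE C^{q'}$ is bounded, Cauchy--Schwarz gives $\Var F\le C\sqrt{N\Var F}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By~\eqref{eq:subg}, we may assume that $(X-\mu)/\sqrt N$ converges to some $Z$, together with all exponential moments.

\emph{Step 1: A Gaussian factor.} For a poset $Q$ with $q$ elements, let $\Phi_Q(\eps)$ be the mean of $\prod_{i=0}^{q-1}(1+\eps(\des-i))$ over its linear extensions. By the theory of $P$-partitions~\cite[Sec.~3.15]{Sta}, the numbers of strictly and of weakly isotone maps $Q\to\{1,\dots,\ell\}$ are $\Phi_Q(\pm1/\ell)\,e(Q)\ell^q/q!$. So $\Phi_Q$ is multiplicative under disjoint unions. With $d=\mu(Q)-(q-1)/2$, we have
\begin{gather*}
 \log\Phi_Q(\eps)=\kappa_1\eps+\kappa_2\eps^2/2+O(q^6|\eps|^3)\qquad(q^2|\eps|\le c),\\
 \kappa_1=qd,\qquad\kappa_2=q(q-1)\var(Q)-qd^2-(q^3-q)/12 .
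\end{gather*}

For $t\ne0$, put $\ell=\lceil M\sqrt N/|t|\rceil$ and $\eps=\operatorname{sgn}(t)/\ell$. Let $\nu_t$ be the analogue of $\nu$ for maps with values in $\frac M\ell\Z$, strictly isotone if $t>0$ and weakly isotone if $t<0$. The law of the windows under $\nu_t$ has density
\[
 D_t=\frac{\prod_j\Phi_{Q_j}(\eps)}{\EE\prod_{i=1}^n\bigl(1+\eps(X-i)/R\bigr)}
\]
with respect to their law under $\nu$. The denominator is $E^\circ(R\ell)$ or $E(R\ell)$ divided by the volume of $R\ell\,\Lip(P)$.

Put $f=\frac1M\sum_j\kappa_1(Q_j)$ and $Y=(f-\EE f)/\sqrt N$. The relation $\EE D_t=1$ is an identity of polynomials in $\eps$. Its coefficients of $\eps$ and $\eps^2$ give
\[
 \EE f=\tfrac nN\bigl(\mu-\tfrac N2\bigr),\qquad\Var f\le\Var X+R\,\EE q^3/M^2\le CN,
\]
with $C$ independent of $M$. We may assume that $Y$ converges in law to some $Y^*$ and that
\[
 \gamma=\lim_N\bigl(\EE\kappa_2(Q)/M^3+(\mu/N-\tfrac12)^2+\tfrac1{12}\bigr)
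\]
exists. Expand the numerator and denominator of $D_t$ to second order and apply Lemma~\ref{lem:conc} to $\kappa_2$. We find that, in probability,
\begin{equation}\label{eq:LR}
 D_t=\exp\bigl(tY+\gamma t^2/2+o(1)\bigr)\big/\EE e^{tZ}.
\end{equation}

The variables $D_t$ are uniformly integrable. To see this, condition $\nu_t$ on the half-open alcove of the point. The spacings, in lattice units, then dominate a uniform weak composition into $N$ parts of an integer that is at least $R\ell-N$. Hence, for $k\le\log N$,
\begin{equation}\label{eq:sizes}
 \sum_j\nu_t(q_j>k)\le N\tbinom{\ell+k}{k}(2M/\ell)^k\le N(4M)^k/k! .
\end{equation}
So the event that $\max q_j\le\log N$ and $\sum q_j^3\le AN$ has $\nu_t$-probability at least $1-C/A-o(1)$. On this event $\log D_t=(t+o(1))Y+O_A(1)$, and thus $D_t^{3/2}\le C_A(1+D_{2t})$. This proves uniform integrability. Taking expectations in~\eqref{eq:LR} gives
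\begin{equation}\label{eq:factor}
 \EE e^{tZ}=e^{\gamma t^2/2}\,\EE e^{tY^*}\qquad(t\in\R).
\end{equation}

\emph{Step 2: The constant $\gamma$ is positive.} In this step, $o(1)$ refers to $N\to\infty$ followed by $M\to\infty$. Put $u=\mu(Q)/M-\frac14$ and $v=\EE\var(Q)/M$. The formulas for $\kappa_2$ and $\EE f$ give
\[
 \gamma=v-\EE u^2+(\EE u)^2+o(1).
\]
By Lemma~\ref{lem:density} and $\mu(Q)\le q/2$, the variable $u$ lies in $[0,\frac14]$ up to $o(1)$ in $L^2$. Hence $\EE u^2\le\frac14\EE u+o(1)$. On the other hand, \eqref{eq:varQ} gives $v\ge\max\{\frac14\EE u,c\}-o(1)$. Therefore
\[
 \gamma\ge\max\{(\EE u)^2,\ c-\tfrac14\EE u\}-o(1).
\]
So $\gamma$ lies between two positive absolute constants for all large $M$.

\emph{Step 3: Stability under noise.} Choose $M_i\in[2^i,2^{i+1})$ so that $N/M_i$ is a power of $2$, and write $Y_i,Y_i^*,\gamma_i$ for the corresponding objects. By a diagonal argument, all the limits above exist for every $i$, as does $V_i=\lim_N\Var Y_i$.

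For any partition of $\R/N\Z$ into intervals $J$, define $f=\sum_J\kappa_1(x^{-1}J)/|J|$, and define $Y$ accordingly. Given $x^{-1}J$, the expected number of its covers with $x_b-x_a\le\delta$ is $-2\delta\kappa_1/|J|+O(\delta^2)$. Consequently $Y$ is a martingale under refinement of the partition. In particular, $V_i$ decreases to a limit $V_\infty$.

Let $G$ be a standard Gaussian vector in $\R^N$, fix $\sigma\ge1$, and let $\theta$ be the projection of $x+\sigma G$ to $\one^\perp$. We claim that, whatever $\sigma$ is,
\begin{equation}\label{eq:stable}
 \limsup_N\EE\Var(Y_i\mid\theta)\le V_i-V_\infty .
\end{equation}
For $j>i$, let $Y_{j,s}$ belong to the grid of mesh $M_j$ translated by $s$. Let $Y'$ belong to its common refinement with the grid of mesh $M_i$. Only $N/M_j$ of the short windows are subdivided. They contribute conditionally independent terms of bounded variance, because $\kappa_1=0$ for $q\le1$. So $\EE(Y'-Y_i)^2\le C_i/M_j$. Since $\Var Y_{j,s}=\Var Y_j$, also
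\[
 \EE(Y'-Y_{j,s})^2\le V_i-V_j+C_i/M_j+o(1).
\]
It thus suffices to show that the average $\bar Y$ of $Y_{j,s}$ over $s$ satisfies $\EE\Var(\bar Y\mid\theta)\le C\sigma^2/M_j$, and to let $j\to\infty$.

Write $M=M_j$. The derivative $\partial_a\bar Y$ is $M^{-2}N^{-1/2}$ times the difference of the two values of $\kappa_1(Q)-\kappa_1(Q\setminus a)$ for $Q=x^{-1}[x_a,x_a+M)$ and $Q=x^{-1}(x_a-M,x_a]$. Choose $a$ at random. Given $Q$, it is the first, or last, letter of a uniform linear extension. So the conditional mean of $(\mu(Q)-\mu(Q\setminus a))^2$ is at most $2\var(Q)+2\le Cq$. Hence $\EE|\nabla\bar Y|^2\le C/M$, and (BL) applied to the law of $x$ given $\theta$ proves~\eqref{eq:stable}.

\emph{Step 4: Smoothing the lattice.} Fix $i$ and $t$, and let $M=M_i$. Let $p$ and $p_t$ be the densities of $\theta$ under $\nu$ and $\nu_t$. Rounding the midpoint of two lattice points up and down moves it by opposite vectors of squared length at most $N(M/2\ell)^2\le t^2/4$. So (KL), applied to the Gaussian weights, gives
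\begin{equation}\label{eq:almost}
 p_t\bigl(\tfrac{\theta+\theta'}2\bigr)^2\ge e^{-t^2/\sigma^2}p_t(\theta)\,p_t(\theta').
\end{equation}
We also claim that
\begin{equation}\label{eq:close}
 \limsup_N\bigl\|p_t-p\cdot\EE[D_t\mid\theta]\bigr\|_1\le C_{i,t}/\sigma .
\end{equation}
Given the windows, $\nu$ and $\nu_t$ are product measures. In a window with $q\le\log N$ letters, their factors have Wasserstein distance $W_1\le C^q/\ell$. Indeed, after rounding down, both are within $O(q^2/\ell)$ in total variation of the uniform law on the lattice points with distinct coordinates.

Two laws on a set of diameter $\Delta$ have $\chi^2$-divergence at most $e^{C\Delta^2}W_1^2/\sigma^2$ after convolution with the Gaussian density $\varphi$ of $\sigma G$. To see this, center the first law. By Jensen's inequality its convolution is at least $e^{-\Delta^2}\varphi$. Moreover, $y\mapsto\varphi(\cdot-y)$ is $e^{C\Delta^2}/\sigma$-Lipschitz from the ball of radius $\Delta$ to $L^2(1/\varphi)$.

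In our case $\Delta^2\le M^2q$. The squared Hellinger distance is at most $\chi^2$ and is subadditive over products, so in total it is at most $\sum_jC^{q_j}/(\ell\sigma)^2$. With~\eqref{eq:sizes}, this proves~\eqref{eq:close}.

\emph{Step 5: Log-concavity.} Put $a_t=\EE e^{tY_i^*}$. For large $i$ we have $a_t\le\EE e^{tZ}$ by~\eqref{eq:factor}. Fix $T>0$ and define
\[
 \Psi(s)=\int\min\bigl\{e^{-Ts}a_Tp_T(\theta),\ e^{Ts}a_{-T}p_{-T}(\theta)\bigr\}\,d\theta .
\]
The integrand satisfies~\eqref{eq:almost} jointly in $(\theta,s)$. By (PL),
\[
 \Psi\bigl(\tfrac{s+s'}2\bigr)^2\ge e^{-T^2/\sigma^2}\Psi(s)\Psi(s').
\]
Now let $N$, then $\sigma$, and then $i$ tend to infinity. By~\eqref{eq:LR} and uniform integrability, $a_tD_t$ is asymptotically within $a_{2t}/A$ in $L^1$ of $\min\{e^{tY_i},A\}$, which is a Lipschitz function of $Y_i$. So~\eqref{eq:stable} shows that $a_t(D_t-\EE[D_t\mid\theta])\to0$ in $L^1$. Together with~\eqref{eq:close}, this gives
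\[
 \Psi(s)-\EE e^{-T|Y_i^*-s|}\to0 .
\]
Along a subsequence, $Y_i^*\to Y_\infty$ in law and $\gamma_i\to\gamma_\infty>0$. We have shown that $s\mapsto\frac T2\EE e^{-T|Y_\infty-s|}$ is a log-concave density for every $T$. As $T\to\infty$, these densities converge weakly to the law of $Y_\infty$, which is therefore log-concave. By~\eqref{eq:factor}, $Z$ has the law of $Y_\infty$ plus an independent Gaussian of variance $\gamma_\infty$.
\end{proof}

\section{Unimodality}\label{sec:uni}

Fix $0<\eta\le\frac1{10}$ and consider the $r$-classes for $r=\lceil8/\eta\rceil$. A class is \Defn{rich} if it contains a word with at least $\eta N$ descents. By~\eqref{eq:flex}, it then has at least $cN$ flexible stretches. We write $\PP_s$ for the law that weights words by $e^{sX}$, either on all words or on a single class. The following estimates are of a standard type; compare~\cite{OR}.

\begin{lem}\label{lem:local}
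Let $m(s)$ be the mean of $X$ under $\PP_s$ on a rich class. The following hold uniformly over rich classes and bounded $s$.
\begin{enumerate}
\item[(a)] We have $cN\le m'(s)\le CN$. For $j\le3$, the $j$-th differences of $k\mapsto\PP_s(X=k)$ are $O(N^{-(j+1)/2})$.
\item[(b)] If $m(s)=k\in\Z$, then $\PP_s(X=k\pm1)=(1+o(N^{-1/2}))\,\PP_s(X=k)$.
\item[(c)] If $|k-m(s)|\le cN$, then $\PP_s(X=k)\ge cN^{-1/2}e^{-C(k-m(s))^2/N}$.
\item[(d)] If $k\ge m(0)+\sqrt N$, then $\PP_0(X=k+1)\le(1-c/\sqrt N)\,\PP_0(X=k)$. The mirror statement holds for $k\le m(0)-\sqrt N$.
\end{enumerate}
\end{lem}
\begin{proof}
Up to a constant, $X$ is a sum of between $cN$ and $N$ independent bounded variables. By~\eqref{eq:interval}, each takes two consecutive values with probability at least $c$. So the characteristic function of $X$ is at most $e^{-cN\xi^2}$ in modulus on $[-\pi,\pi]$, and it is asymptotically Gaussian on the scale $N^{-1/2}$. Fourier inversion gives (a), and the local limit theorem for the probabilities and their first differences. This yields (b), and (c) follows by changing $s$ until the mean is $k$.

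For (d), let $k_1$ be the maximum of $X$ on the class and let $c'$ be small. If $k\le k_1-c'N$, then $k=m(s)$ with $c/\sqrt N\le s\le C$, and (b) applies. Otherwise, a word with $k+1$ descents has at least $cN$ stretches in which one descent can be removed. A word with $k$ descents arises in this way at most $r!\,c'N$ times. So the ratio is at most $\frac12$.
\end{proof}

\begin{prop}\label{prop:tails}
Suppose that $k\ge\eta N$ and $|k-\mu|/\sqrt N\to\infty$. Then, for large $N$, we have $h_k\le h_{k+1}$ if $k<\mu$ and $h_k\ge h_{k+1}$ if $k>\mu$.
\end{prop}
\begin{proof}
\emph{Case 1: $k-\mu=o(N)$.} By~\eqref{eq:subg} and convexity, $|\Lambda'(s)-\mu|\le C|s|N$. As $\mu\ge N/4-1$, the rich classes have $\PP_s$-probability at least $\frac1{10}$ for small $|s|$, and so $\Lambda''(s)\ge cN$. Hence $k=\Lambda'(s)$ for some $s\to0$ with the sign of $k-\mu$ and with $s^2N\to\infty$. Proposition~\ref{prop:laplace} and Chernoff's bound give, for each fixed $\delta>0$ and large $N$,
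\[
 \PP_s\bigl(|X-k|>\delta|s|N\bigr)\le e^{-c\delta^2s^2N}.
\]
Call a class \Defn{near} if $|m(s)-k|\le2\delta|s|N$. By Chebyshev's inequality, the other classes have total probability at most $2e^{-c\delta^2s^2N}$. Since $\delta$ is arbitrary, Lemma~\ref{lem:local}(c) gives $\PP_s(X=k)\ge N^{-1/2}e^{-o(s^2N)}$.

Now fix a small $\delta$. The number $h_k-h_{k+1}$ is a positive multiple of $\PP_s(X=k)-e^{-s}\PP_s(X=k+1)$. A near class has $m(s')=k$ for some $s'$ with $s'/s\in[\frac12,2]$. By (b), its contribution has the sign of $s$ and is at least $|s|/3$ times its contribution to $\PP_s(X=k)$. By (a), the other classes contribute $O(|s|N^{-1/2}e^{-c\delta^2s^2N})$ to the difference and $O(N^{-1/2}e^{-c\delta^2s^2N})$ to $\PP_s(X=k)$. Both amounts are negligible.

\emph{Case 2: $|k-\mu|\ge\delta N$ for a fixed $\delta>0$.} Let $H$ be the least concave majorant of $\log h_j$ on $[0,\deg h]$. By~\eqref{eq:subg}, $H(j)\le\log h(1)-c(j-\mu)^2/N$. By Jensen's inequality, $H(\mu)\ge\EE\log h_X\ge\log h(1)-\log N$. So the slopes of $H$ at distance at least $\delta N/2$ from $\mu$ have absolute value at least $c\delta$. We claim that
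\begin{equation}\label{eq:envelope}
 \log h_k\ge H(k)-o(N)\qquad\text{if }k\le\deg h-\eps N\text{ for a fixed }\eps>0 .
\end{equation}
Let $-s$ be a slope of $H$ at $k'=k+\lceil N^{2/3}\rceil$. Since $0\le H\le N\log N$, we have $c\delta\le|s|\le C\log N$. There are $k_0\le k'\le k_1$ at which $\PP_s(X=\cdot)$ is maximal, hence at least $1/N$.

Let $W$ be independent of $X$, with $\PP(W=j)$ proportional to $\binom{N+j-1}{j}e^{-|s|j}$, and let $j_0$ be its mode. The law of $X+W$ for $s<0$ is proportional to $E(m)e^{-|s|m}$, and the law of $N-X+W$ for $s>0$ is proportional to $E^\circ(m)e^{-|s|m}$. Both are log-concave. So the value corresponding to $(X,W)=(k',j_0)$ has probability at least $N^{-2}$. As $\PP(|W-j_0|>N^{2/3})\le e^{-N^{1/4}}$, some $j$ within $N^{2/3}$ of $k'$ has $\PP_s(X=j)\ge N^{-3}$. Thus $\log h_j\ge H(k)-o(N)$. Finally, $h_{i+1}\le r!\,Nh_i$ for $i\ge\eta N$, because~\eqref{eq:interval} lets us remove one descent in some stretch. Descending from $j$ to $k$ proves~\eqref{eq:envelope}.

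Suppose that $k>\mu$ and $h_{k+1}>h_k$. By Lemma~\ref{lem:local}(d), the rich classes with $m(0)>k-\sqrt N$ contain at least $h_k/N$ words. For small fixed $\eps$, part (c) shows that a fraction at least $e^{-C\eps^2N}$ of these words has $X\ge k+\eps N$. So~\eqref{eq:envelope} applies, and
\[
 H(k)-c\delta\eps N\ \ge\ H(k+\eps N)\ \ge\ H(k)-C\eps^2N-o(N).
\]
This is false for small $\eps$. If $k<\mu$ and $h_k>h_{k+1}$, the mirror argument applies at $k+1$.
\end{proof}

For $k=o(N)$, a class may have very few flexible stretches, and we argue differently. From here on, stretches have exactly $100$ inner letters and may start at any position.

The inner letters of a rigid stretch contain a chain that misses at most two of them. Otherwise, listing them by height, with each level in decreasing order, would give three descents. Two such chains meet if their stretches share five inner letters. Hence
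\begin{equation}\label{eq:chain}
 \begin{gathered}
 \text{a subword of length $l$ that meets no flexible stretch}\\
 \text{contains a chain missing at most $2\lceil l/95\rceil$ letters.}
 \end{gathered}
\end{equation}

\begin{lem}\label{lem:growth}
Let $1\le j=o(N)$, and suppose that some word has at most $j$ flexible stretches. Then, for large $N$, we have $E(m+1)\ge(N/j)^{1.6}E(m)$ for all $m\le j$.
\end{lem}
\begin{proof}
Let $\pi_a$ be the position of $a$ in this word $w$, and take $\rho$ from Lemma~\ref{lem:cycle}. The map $\pi+\rho$ has period $3N/2$ and increases by at least $2$ along each relation. Sort the letters by it, put $L=\lfloor N/(100j)\rfloor$, and cut $100j$ consecutive blocks of $L$ letters from a period. On at least $11j$ of the blocks, $\pi+\rho$ varies by at most $1.7L$. At most $6j$ blocks have $0.9L$ letters that lie in $w$ within distance $2L$ of a flexible stretch. Select $j$ blocks with the first property and without the second.

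In a selected block, let $A$ and $A'$ be the first and the last $\lfloor L/100\rfloor$ letters in the order of $w$. Their distance in $w$ exceeds $1.7L$. Otherwise~\eqref{eq:chain} would give a chain of $0.9L$ letters in the block, along which $\pi+\rho$ varies too much. So $\pi_a<\pi_{a'}$ and $\rho_a>\rho_{a'}$ for all $a\in A$ and $a'\in A'$, which means that $a$ and $a'$ are incomparable.

In each selected block, choose nonempty initial segments of $A$ and $A'$ and form the ideal of the block that they generate. Let $v$ be the isotone map of period $j$ that increases by one between each of these ideals and the rest of its block, and nowhere else. There are $\lfloor L/100\rfloor^{2j}$ such maps. For each of the $E(j)$ integral isotone maps $x$ of period $j$, the sum $y=x+v$ is isotone of period $2j$.

Let $g(y)$ be the total number of connected components of the level sets of $y$. The map $v$ is constant on each component, so a component meets at most two selected blocks. If $g_i$ components meet the $i$-th block, at most $g_i^2$ pairs of segments are possible there. So $y$ arises at most $(2g(y)/j)^{2j}$ times. Adding to $2y$ the indicator function of any union of components gives an isotone map, and hence $\sum_y2^{g(y)-1}\le E(4j)$.

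Let $K=E(j+1)/E(j)$. By log-concavity, $E(2j)\le K^jE(j)$ and $E(4j)\le K^{3j}E(j)$. Counting the pairs $(x,v)$ according to whether $g(y)\le jL^{0.1}$ gives
\[
 \lfloor L/100\rfloor^{2j}\le K^j(2L^{0.1})^{2j}+L^{2j}K^{3j}\,2^{1-jL^{0.1}} .
\]
For large $L$ this forces $K\ge L^{1.7}$. By log-concavity, the bound extends to all $m\le j$.
\end{proof}

\begin{prop}\label{prop:low}
If $k=o(N)$, then $h_k\le h_{k+1}$ for large $N$.
\end{prop}
\begin{proof}
Let $U(w)$ and $D(w)$ count the stretches that can be rearranged to gain, respectively lose, one descent. Then $D\le101X$, and one rearrangement changes $D$ by a bounded amount. Call $w$ \Defn{good} if $U\ge C_0(D+1)$, and \Defn{bad} otherwise. Let each good word spread a unit mass evenly over $U$ rearrangements that gain a descent, one for each stretch. A word $w'$ is reached at most $100!\,D(w')$ times. For a large constant $C_0$, it thus receives mass at most $\frac12$. So, for every $l$,
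\begin{equation}\label{eq:good}
 h_{l+1}\ge2\cdot\#\{\text{good words with $l$ descents}\}.
\end{equation}

We may therefore assume that some word with $k$ descents is bad. It has $O(k+1)$ flexible stretches. Lemma~\ref{lem:growth} gives $E(m+1)\ge KE(m)$ for $m\le k$, where $K=(N/(k+1))^{3/2}$. If $K\ge N+1$, then
\[
 h_{k+1}-h_k=\sum_i(-1)^i\tbinom{N+1}{i}E(k+1-i)
\]
is an alternating sum of decreasing terms and we are done. So assume $K<N+1$, which implies $k\to\infty$.

We claim that for $k/2\le l\le k$, at most $e^{-k}E(k)$ words with $l$ descents are bad. In each of two cases, we map these words to words with $l-i$ descents, for a fixed $i\ge ck$, with fibers of size at most $(CN/k)^i$. This suffices, since $h_{l-i}\le E(l-i)\le K^{-i}E(k)$ and $N/k\to\infty$.

A bad word with more than $k/2000$ flexible stretches has $D\ge ck$. Remove one descent from each of $i$ disjoint stretches. The fibers have size at most $\binom Ni100!^i$.

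For the other bad words, group the increasing runs into consecutive pairs. At least $i=\lceil k/10\rceil$ pairs meet no flexible stretch. In such a pair, each run without its end letters is a chain, since swapping a free gap there would gain a descent. The rigid stretch centered between the runs joins the two chains. So the union $T$ of the two runs contains a chain missing at most $10$ letters, and it has at most $2^{10}(|T|+1)$ ideals. Sorting $i$ of these unions removes exactly $i$ descents. The word is recovered from the set of sorted runs and one ideal in each. As $\sum|T|\le N$, there are at most $2^k(CN/i)^i$ possibilities. This proves the claim.

Finally, $E(k)=\sum_j\binom{N+j-1}{j}h_{k-j}$. For $j\ge j_0=\lceil100N/K\rceil$, the $j$-th term is at most $(2eN/jK)^jE(k)\le10^{-j}E(k)$. Since $j_0\log(2eN/j_0)=o(k)$, some $l\in[k/2,k]$ has $h_l\ge e^{-o(k)}E(k)$. By~\eqref{eq:good} and the claim,
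\[
 h_{l+1}\ge2h_l-2e^{-k}E(k)\ge h_l .
\]
Repeating this step up to $l=k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a sequence of posets with $N\to\infty$ and indices $k<k'$ such that $h_k>h_{k+1}$ and $h_{k'}<h_{k'+1}$. Propositions~\ref{prop:tails} and~\ref{prop:low}, applied to subsequences, show that $(k-\mu)/\sqrt N$ is bounded below and that $(k'-\mu)/\sqrt N$ is bounded above. So we may assume that these converge to numbers $y\le y'$.

We may also assume that $(X-\mu)/\sqrt N$ converges to $Z=Y+G$ as in Theorem~\ref{thm:limit}, with $Y$ log-concave and $G$ Gaussian of variance $\gamma>0$. The density $p$ of $Z$ is smooth and positive, and
\[
 (\log p)''(z)=\bigl(\Var(Y\mid Z=z)-\gamma\bigr)/\gamma^2 .
\]
This is at most $0$ by (BL). Integration by parts shows that equality would require the log-density of $Y$ to be affine on all of $\R$, which is impossible. So $(\log p)''<0$.

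Only rich classes contribute to $h_j$ for $j\ge N/10$. By Lemma~\ref{lem:local}(a), the function $(j-\mu)/\sqrt N\mapsto\sqrt N\,h_j/h(1)$ has bounded difference quotients up to order $3$ in that range. By the Arzel\`a--Ascoli theorem, those of order at most $2$ converge locally uniformly to $p$, $p'$ and $p''$. Hence $p'(y)\le0\le p'(y')$, so $y=y'$ is the mode of $p$. There $p''<0$, and so $h_{j+1}-h_j$ decreases for $k\le j\le k'$ once $N$ is large. This contradicts the choice of $k$ and $k'$.
\end{proof}

\begin{openproblem}
Decide whether Theorem~\ref{thm:main} holds with $n_0=1$.
\end{openproblem}

\begin{thebibliography}{99}
\bibitem{AZ} K.~A.~Adiprasito and M.~Zhang, \emph{Unimodality of the hypersimplex}, arXiv:2612.39016.
\bibitem{Ath} C.~A.~Athanasiadis, \emph{$h^*$-vectors, Eulerian polynomials and stable polytopes of graphs}, Electron. J. Combin. 11(2) (2004), R6.
\bibitem{AJR} A.~Ayyer, M.~Josuat-Verg\`es and S.~Ramassamy, \emph{Extensions of partial cyclic orders and consecutive coordinate polytopes}, arXiv:1803.10351.
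\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.
\bibitem{BHM} B.~Braun, M.~Hlavacek, C.~J.~Meza, S.~Morales and A.~R.~Vindas-Mel\'endez, \emph{Ehrhart $h^*$-distributions}, arXiv:2607.15886.
\bibitem{BR} W.~Bruns and T.~R\"omer, \emph{$h$-vectors of Gorenstein polytopes}, J. Combin. Theory Ser. A 114 (2007), 65--76.
\bibitem{Fer} L.~Ferroni, \emph{Unimodality shenanigans in Ehrhart theory}, arXiv:2609.10513.
\bibitem{Gal} P.~Galashin, \emph{$P$-associahedra}, arXiv:2110.07257.
\bibitem{Gri} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{KL} B.~Klartag and J.~Lehec, \emph{Poisson processes and a log-concave Bernstein theorem}, arXiv:1802.04176.
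\bibitem{OR} A.~M.~Odlyzko and L.~B.~Richmond, \emph{On the unimodality of high convolutions of discrete distributions}, Ann. Probab. 13 (1985), 299--306.
\bibitem{SS} R.~Sanyal and C.~Stump, \emph{Lipschitz polytopes of posets and permutation statistics}, arXiv:1703.10586.
\bibitem{Sta} R.~P.~Stanley, \emph{Enumerative Combinatorics}, vol.~1, 2nd ed., Cambridge University Press, 2012.
\end{thebibliography}

\end{document}
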